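\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{geometry}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\av}[1]{\langle#1\rangle}
\renewcommand{\vec}{\boldsymbol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\begin{document}
\title{KMS States of Massless Scalar Fields in Perturbative QFT\\ and the Relativistic KMS Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct thermal equilibrium states of the massless scalar field with polynomial interaction in four dimensions, in infinite volume and up to errors smaller than any power of the coupling $\lambda$. If the interaction is bounded below, such states exist at every temperature. Each nondegenerate local minimum of the thermal effective potential carries exactly one of them. This state is screened and has an asymptotic expansion in $\sqrt\lambda$ and $\log\lambda$ to all orders. For these expansions, and for the massive states of Fredenhagen and Lindner, we prove the relativistic KMS condition for all $n$-point functions.
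\end{abstract}
\tableofcontents

\section{Introduction}
At temperatures far above its mass, a scalar field behaves like a massless one. The thermal correlations of the free massless field fall off only as the inverse distance. An interaction of strength $\lambda$ is expected to screen them at distances of order $\lambda^{-1/2}$, and no expansion in powers of $\lambda$ can describe this effect.

For a positive mass the perturbative situation is well understood. Steinmann \cite{St} posed the existence problem for the thermal Wightman functions, and Kopper, M\"uller and Reisz \cite{KMR} treated the Euclidean theory. Fredenhagen and Lindner \cite{FL} solved the problem in perturbative algebraic quantum field theory. They adapted Araki's expansion \cite{Ar} and obtained a KMS state as a formal power series in $\lambda$. Their infinite volume limit needs integrable correlations, and hence a positive mass.

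The remedy for the massless case is familiar in physics. One expands around a minimum of the thermal effective potential \cite{DJ,We} and resums the thermal mass, which produces $\sqrt\lambda$ and $\log\lambda$ \cite{Pa}. Only the static mode has to be resummed \cite{AE}, and this mode is described by a field theory in three dimensions \cite{Gi,AP,BN}. In the algebraic setting the thermal mass was proposed as a remedy in \cite{FL,Li}. The closest earlier result is due to Drago, Hack and Pinamonti \cite{DHP}; see also \cite{BFP}. They add a mass term to the free theory, subtract it from the interaction, and justify this by perturbative agreement. The outcome is a formal series in the modified interaction. Since the subtracted term is as large as the added one, this does not yet say which terms contribute at a given order in $\lambda$, nor whether the state is determined by the KMS condition.

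Two further questions were raised in \cite{FL}. One concerns phase transitions and the role of the effective potential. The other is whether the states obey the relativistic KMS condition of Bros and Buchholz \cite{BB}. For the two-dimensional $P(\phi)_2$ model this condition was proved by G\'erard and J\"akel \cite{GJ} and by J\"akel and Robl \cite{JR}.

In this paper we remove the assumption of a positive mass. We treat $\lambda$ as a small number and require the KMS condition up to errors $O(\lambda^\infty)$, uniformly in space. In this sense we prove existence for every polynomial interaction which is bounded below and every temperature, critical ones included. At the nondegenerate minima of the effective potential we prove uniqueness, screening, a complete asymptotic expansion and the relativistic KMS condition. Uniqueness and the relativistic KMS condition are proved for positive mass as well. The precise statements are Theorems \ref{thm:massless} and \ref{thm:massive}.

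The method is a real-time form of dimensional reduction. We subtract from the thermal two-point function its static long-range part. What is left violates the field equation, but it still satisfies the KMS condition and decays rapidly. The construction of \cite{FL} then gives a KMS functional on the off-shell algebra for every static background field. Every average over backgrounds is again KMS, and the field equation is restored if the average obeys a Schwinger--Dyson equation in three dimensions. The infrared problem thus becomes a problem of classical statistical mechanics.

\section{Perturbed dynamics and asymptotic states}
Let $m\ge0$ and $0<\beta<\infty$. We write $e=(1,\vec0)$, $V_+$ for the open forward cone and $px$ for the Minkowski product. The letter $c$ denotes varying constants. The free thermal two-point function is
\begin{equation}\label{eq:D}
D(x)=\int\frac{d^3\vec p}{(2\pi)^3\,2p^0}\,\frac{\mathrm e^{-ipx}+\mathrm e^{ip(x+i\beta e)}}{1-\mathrm e^{-\beta p^0}},\qquad p^0=\sqrt{\vec p^2+m^2}.
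\end{equation}
We use the off-shell algebra $\A$ of \cite[Appendix A]{FL}. Its elements are labelled by polynomial symbols $A[\phi]=\sum_n\av{T_n,\phi^{\otimes n}}$, where the $T_n$ are symmetric distributions of compact support with
\begin{equation}\label{eq:WF}
\mathrm{WF}(T_n)\subset\{p_1+\dots+p_n=0\}.
\end{equation}
The product is given by Wick's theorem with lines $D$. The pointwise product of symbols is written $A\cdot B$, and the free translations are $\alpha_x$. The on-shell algebra $\mathfrak A$ is the quotient by the ideal generated by the kernels $(\Box_1+m^2)T$. It is faithfully represented in the GNS representation of the free KMS state $\omega_\beta(A)=A[0]$.

For $m=0$ every constant $v\in\RR$ defines an automorphism $\phi\mapsto\phi+v$, and hence a KMS state $\omega_{\beta,v}(A)=A[v]$. These states are faithful on $\mathfrak A$. Indeed, $\omega_\beta(A^*A)=0$ implies $\omega_\beta(\alpha_t(B')BA)=0$ for all $B,B',t$. The KMS condition then gives $\omega_\beta(BAB')=0$, so $A=0$.

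The interaction density is $\mathcal H_I=\lambda\,{:}P(\phi){:}$, where $P$ is a real polynomial of degree $d\ge2$ and the ordering refers to the vacuum. For $m=0$ the thermal and the vacuum two-point function differ at $x=0$ by $1/(12\beta^2)$. The symbol of ${:}P(\phi){:}$ is therefore $P_\beta(\phi)$, with the \emph{thermal effective potential}
\[
P_\beta(v)=\exp\Big(\frac1{24\beta^2}\frac{d^2}{dv^2}\Big)P(v).
\]

We take the following from \cite[Sections 3 and 4.2]{FL}; it does not depend on the value of $m$. A time cutoff $\chi$ gives an identification $\gamma_\chi$ of the interacting algebra with $\mathfrak A[[\lambda]]$. Under it the interacting translations become $\tau_x=\tau_{x^0}\alpha_{\vec x}$, where
\begin{equation}\label{eq:tau}
\tau_t(A)=\sum_{k\ge0}i^k\int_0^t\!dt_k\cdots\int_0^{t_2}\!dt_1\int d^{3k}\vec y\;\big[\alpha_{t_1,\vec y_1}R,\dots,[\alpha_{t_k,\vec y_k}R,\alpha_tA]\dots\big].
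\end{equation}
Here $R=[\mathcal H_I(\rho\otimes\sigma)]_\chi$ is the interacting density, smeared in time with $\rho=\dot\chi^-$ and in space with a real test function $\sigma$. Both have integral $1$, and $\sigma$ drops out of \eqref{eq:tau}. By locality the $\vec y_j$ range over a ball of radius $c(1+|t|)$. We shall use that
\begin{equation}\label{eq:R}
R=\sum_{k\ge1}\lambda^kR_k,\qquad R_k=R_k^*\in\A,\qquad\deg R_k\le kd,\qquad R_1={:}P(\phi){:}(\rho\otimes\sigma).
\end{equation}
Formula \eqref{eq:tau} defines $\tau$ also on $\A[[\lambda]]$.

From now on $\lambda=g^2$ with $0<g<\frac12$. For a $g$-dependent smooth function $W$ on $\RR^{4n}$, the statement $W=O(g^a)$ means that every derivative of $W$ has a bound $cg^a(1+\sum_j|x_j^0|)^c$. Thus the bound is uniform in space. An expression containing a formal series is $O(g^a)$ if all its sufficiently long truncations are. It is $O(g^\infty)$ if it is $O(g^a)$ for every $a$.

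By finite propagation speed, the energy inequality and Sobolev's lemma, a solution of the inhomogeneous Klein--Gordon equation is $O(g^a)$ if its Cauchy data and its source are. For homogeneous solutions it is therefore enough to check the bounds for $|x_j^0|\le1$.

A linear functional $\omega$ on $\A$ has the \emph{kernels} $W_n$ relative to $v$ if these are smooth symmetric functions and
\[
\omega(A)=\sum_n\av{T_n,W_n}\qquad\text{whenever}\qquad A[v+\phi]=\sum_n\av{T_n,\phi^{\otimes n}}.
\]
For $m>0$ we take $v=0$. Smoothness of the kernels is the usual regularity condition for states on Wick polynomials \cite{HR}. The functional is defined on $\mathfrak A$ if its kernels solve the Klein--Gordon equation.

\begin{definition}\label{def:kms}
An \emph{asymptotic KMS state} is a family $\omega_g$ of normalized linear functionals on $\mathfrak A$, with kernels $W_n=O(1)$, such that
\begin{equation}\label{eq:kms}
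\int dt\,\Big(b_+(t)\,\omega_g\big(A\,\tau_{t,\vec y}(B)\big)-b_-(t)\,\omega_g\big(\tau_{t,\vec y}(B)\,A\big)\Big)=O(g^\infty).
\end{equation}
This is required for $A=\alpha_{\vec x_1}(A_1)\cdots\alpha_{\vec x_n}(A_n)$ with any $A_j,B\in\A$, uniformly in $\vec x_j,\vec y\in\RR^3$, and for all $b_\pm\in\mathcal S(\RR)$ whose transforms $\tilde b(s)=\int b(t)\mathrm e^{ist}dt$ satisfy $\tilde b_+(s)=\mathrm e^{-\beta s}\tilde b_-(s)$.

The state is \emph{positive} if it is Hermitian and $\liminf_{g\to0}\omega_g(A^*A)>0$ for all $0\ne A\in\mathfrak A$. It is \emph{near $v$} if, for some $\kappa>0$, its kernels relative to $v$ satisfy $W_n=O(g^{\kappa n})$ for all $n$.
\end{definition}

Equation \eqref{eq:kms} is the smeared form of the KMS condition. Positivity implies that $\omega_g(A^*A)$ has a positive leading term for every nonzero $A\in\mathfrak A[[\lambda]]$. The last condition says that the state differs from $\omega_{\beta,v}$ by field fluctuations of size $g^\kappa$. It excludes small admixtures of other phases.

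\begin{definition}\label{def:rel}
A functional $\omega$ with values in formal series satisfies the \emph{relativistic KMS condition} if each coefficient of $\omega(\tau_{x_1}A_1\cdots\tau_{x_n}A_n)$ extends to a function $F_{A_1\dots A_n}$ which is holomorphic in
\[
\mathfrak T_n=\{z\in\CC^{4n}:\ \Im(z_{j+1}-z_j)\in V_+,\ j=1,\dots,n\},\qquad z_{n+1}:=z_1+i\beta e,
\]
is continuous on the closure, is polynomially bounded in $\Re z$ locally uniformly in $\Im z$, and obeys
\[
F_{A_1\dots A_n}(z_1,\dots,z_n)=F_{A_2\dots A_nA_1}(z_2,\dots,z_{n+1}).
\]
\end{definition}

For $n=2$ this is the domain of \cite{BB}. The condition implies that the left side of \eqref{eq:kms} vanishes coefficientwise: use Cauchy's theorem when $\tilde b_\pm$ have compact support, and then approximate.

\begin{theorem}\label{thm:massless}
Let $m=0$ and $0<\beta<\infty$.
\begin{enumerate}
\item If $P$ is bounded below, there is a positive, spatially homogeneous asymptotic KMS state.
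\item Let $P$ be arbitrary, $P_\beta'(v)=0$ and $P_\beta''(v)>0$. Then there is a positive, spatially homogeneous asymptotic KMS state near $v$. The kernels of any two asymptotic KMS states near $v$ differ by $O(g^\infty)$. For every $A$ the number $\omega_g(A)$ has an asymptotic expansion
\[
\omega(A)\in\CC[\log g][[g]]
\]
with leading term $\omega_{\beta,v}(A)$. The functional $\omega$ satisfies the relativistic KMS condition, and $\omega\circ\gamma_\chi$ does not depend on $\chi$. For all $A,B$ and $L$,
\begin{equation}\label{eq:screen}
\big|\omega_g(A\,\alpha_{\vec x}B)-\omega_g(A)\,\omega_g(B)\big|\le c\,(1+g|\vec x|)^{-L}+c\,g^L .
\end{equation}
\item If $P_\beta'(v)\ne0$, there is no asymptotic KMS state near $v$. If $P_\beta''(v)<0$, every asymptotic KMS state near $v$ is unstable: there are Hermitian linear fields $B_g$ with
\begin{equation}\label{eq:passive}
-i\,\frac d{dt}\Big|_{t=0}\omega_g\big([B_g,\tau_tB_g]\big)=\lambda P_\beta''(v)+o(\lambda).
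\end{equation}
\end{enumerate}
\end{theorem}

In a KMS state in the usual sense, the left side of \eqref{eq:passive} is nonnegative by passivity \cite{PW}.

For all but finitely many $\beta$, items 2 and 3 cover every $v$. To see this, put $s=1/(24\beta^2)$. As $s\to\infty$, the polynomial $s^{(1-d)/2}P_\beta'(\sqrt s\,v)$ tends to a multiple of a Hermite polynomial of imaginary argument, whose zeros are simple. The discriminant of $P_\beta'$ is therefore a nonzero polynomial in $s$.

\begin{theorem}\label{thm:massive}
Let $m>0$ and $0<\beta<\infty$. The KMS state of \cite{FL} satisfies the relativistic KMS condition, and it is the asymptotic expansion of every asymptotic KMS state.
\end{theorem}

\section{KMS functionals in a static background: General discussion}
Fix a radial $\eta\in\mathcal D(\RR^3)$ with $0\le\eta\le1$ and $\eta=1$ near $0$, and let $\check\eta$ be its inverse Fourier transform. For $m=0$ and $\mu\ge0$ define the time-independent function $C_\mu$ by
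\[
\hat C_\mu(\vec p)=\frac{\eta(\vec p)}{\beta\,(\vec p^2+\mu^2\eta(\vec p))}.
\]
The function $C_0$ and its derivatives are bounded by $c(1+|\vec x|)^{-1}$. For $m>0$ put $C_0=0$. We split
\[
H:=D-C_0=D_>+H_<,
\]
where $D_>$ is \eqref{eq:D} with a factor $1-\eta(\vec p)$ inserted. The spatial Fourier transform of $H_<$ is
\[
\eta(\vec p)\Big(\frac{\cos\big(p^0(x^0+i\beta/2)\big)}{2p^0\sinh(\beta p^0/2)}-\frac1{\beta\vec p^2}\Big),
\]
with the last term omitted for $m>0$. The bracket is a smooth function of $\vec p^2$, since the pole cancels. Hence $H_<$ is entire. For bounded imaginary parts, $H_<$ and its derivatives decrease rapidly in space, with constants which grow polynomially in time. Moreover,
\begin{equation}\label{eq:Hkms}
H(-z-i\beta e)=H(z).
\end{equation}

The singular lines $D_>$ are controlled by Proposition \ref{prop:cluster} in Appendix \ref{app:a}. We always apply it with all smooth factors of a graph collected in the function $u$ of that proposition. It shows that every line $H$ yields rapid decay in the real spatial distance of its endpoints, uniformly on the closed tube. A first consequence is the following.

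\begin{proposition}\label{prop:tempered}
Let $\omega_g$ be a family of linear functionals on $\A$ with smooth kernels. Then $\omega_g(\alpha_{x_1}A_1\cdots\alpha_{x_n}A_n)=O(g^a)$ as a function of $x_1,\dots,x_n$, provided the kernels which enter this expression are $O(g^a)$. The same holds if some $\alpha_{x_j}$ are replaced by coefficients of $\tau_{x_j}$.
\end{proposition}
\begin{proof}
Expand by Wick's theorem. Apply Proposition \ref{prop:cluster} with $u$ the product of the kernel of $\omega_g$ and the lines $H_<$ and $C_0$. The integrals in \eqref{eq:tau} run over sets whose volume is polynomial in $t$.
\end{proof}

\subsection{The case of finite volume}
For $m=0$, a \emph{background} is a real, polynomially bounded function $\varphi$ on $\RR^3$ with $\supp\hat\varphi\subset\supp\eta$. We regard it as a time-independent field. For $m>0$ the only background is $\varphi=0$. Put
\[
\omega_\varphi(A)=\Big(\exp\big(-\tfrac12\av{C_0,\delta^2/\delta\phi^2}\big)A\Big)[\varphi].
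\]
This is a normalized Hermitian functional on $\A$. On a product it is a sum of graphs with lines $H$ between different factors and with $\varphi$ on the remaining legs. By \eqref{eq:Hkms} and Proposition \ref{prop:cluster} it satisfies the KMS condition for $\alpha_t$.

For a real $h\in\mathcal D(\RR^3)$ let $K_h=\int h(\vec y)\,\alpha_{\vec y}R\,d^3\vec y$ and
\[
U(t,t')=\sum_{k\ge0}\big(i(t'-t)\big)^k\int_{0\le s_1\le\dots\le s_k\le1}d^ks\;\alpha_{t+s_1(t'-t)}(K_h)\cdots\alpha_{t+s_k(t'-t)}(K_h).
\]
Then $U(t,t')U(t',t'')=U(t,t'')$. At each order, $\tau^h_t(A)=U(0,t)\,\alpha_t(A)\,U(t,0)$ equals $\tau_t(A)$ once $h=1$ on a large ball. Following \cite{Ar,FL} we set
\[
E^h(A)(\varphi)=\frac{\omega_\varphi(A\,U(0,i\beta))}{\omega_\varphi(U(0,i\beta))},\qquad \mathrm e^{-\V^h(\varphi)}=\omega_\varphi(U(0,i\beta)),
\]
where complex arguments refer to analytic continuation. The KMS condition and the substitution $s_j\mapsto1-s_{k+1-j}$ show that $E^h$ is Hermitian and that $\V^h$ is real. We also have
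\begin{multline}\label{eq:polygon}
\omega_\varphi\big(\tau^h_{t_1}A_1\cdots\tau^h_{t_n}A_n\,U(0,i\beta)\big)\\
=\omega_\varphi\big(\alpha_{t_1}A_1\,U(t_1,t_2)\,\alpha_{t_2}A_2\cdots\alpha_{t_n}A_n\,U(t_n,t_1+i\beta)\big).
\end{multline}
Indeed, the KMS condition moves the leftmost factor $U(0,t_1)$ to the right end, where it becomes $U(i\beta,t_1+i\beta)$. The identity $U(t_n,s)U(s,s+t_1)=U(t_n,s+t_1)$ persists under continuation to $s=i\beta$.

In the graphs for \eqref{eq:polygon} the vertices $R$ are integrated along the polygon with corners $t_1,\dots,t_n,t_1+i\beta$. The integrations for different connected components are independent. The components containing no $A_j$ therefore factor out. Their sum is \eqref{eq:polygon} with all $A_j=1$, which is the denominator of $E^h$. Thus $E^h(\tau^h_{t_1}A_1\cdots\tau^h_{t_n}A_n)$ is the sum of the \emph{linked} graphs, those in which every component contains some $A_j$. Likewise $-\V^h$ is the sum of the connected graphs built from vertices $R$ alone.

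\subsection{The case of infinite volume}
By a \emph{polynomial} we now mean a function of the background of the form
\[
G(\varphi)=\sum_j\int K_j(\vec y_1,\dots,\vec y_j)\,\varphi(\vec y_1)\cdots\varphi(\vec y_j)\,d^{3j}\vec y,\qquad\|G\|:=\sum_j\|K_j\|_{L^1},
\]
with a finite sum and $\hat K_j\in\mathcal D(\RR^{3j})$.

\begin{proposition}\label{prop:E}
Let $h\to1$, with $0\le h\le1$ and $h=1$ on growing balls. At each order in $\lambda$, $E^h(A)$ converges to a polynomial $E(A)$. The map $E$ is normalized and Hermitian and commutes with spatial translations. Moreover:
\begin{enumerate}
\item $E$ satisfies the relativistic KMS condition. Holomorphy, continuity and the bounds hold for the functions $\hat K_j$ in the topology of $\mathcal D$.
\item $E$ has polynomial-valued kernels $E_n$, which are $O(1)$ in the norm $\|\cdot\|$ at each order.
\item For $m>0$ the $E_n$ solve the Klein--Gordon equation. For $m=0$,
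\begin{equation}\label{eq:EOM}
\Box_{x_1}E_n(x_1,\dots,x_n)=\mathcal L_{\vec x_1}E_{n-1}(x_2,\dots,x_n),
\end{equation}
where
\[
\mathcal L_{\vec x}G=-\Delta\varphi(\vec x)\,G-\frac1\beta\int\check\eta(\vec x-\vec y)\Big(\frac{\delta G}{\delta\varphi(\vec y)}-G\,\V'(\vec y)\Big)d^3\vec y .
\]
Here $\V'$ is the functional derivative of $\V=\sum_{k\ge1}\lambda^k\V_k$. Each $\V_k$ has degree at most $kd$ and real, translation invariant kernels which decrease rapidly in the differences. One may take
\[
\V_1=\beta\int P_H(\varphi(\vec y))\,d^3\vec y,\qquad P_H=\mathrm e^{-\frac12C_0(0)\,d^2/dv^2}P_\beta .
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Write $\varphi=\check\eta_1*\varphi$ with a radial $\eta_1\in\mathcal D$ equal to $1$ near $\supp\eta$. Each background leg then acts as a further line, entire and rapidly decreasing, which ends at a point $\vec y_j$. So every line of a graph gives rapid spatial decay. Choose a spanning tree in each component. The integrals over the positions of the vertices $R$ and over the $\vec y_j$ then converge, uniformly in $h$ and in the spatial positions of the $A_j$. Dominated convergence gives the limits of $E^h$ and of the kernels of $\V^h$. The formula for $\V_1$ follows from \eqref{eq:R}.

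1. Let $z\in\overline{\mathfrak T_n}$. Place $A_j$ at $z_j$, and place $k_j$ vertices $R$ at the points
\[
z_j+s_l(z_{j+1}-z_j)+(0,\vec y_l),\qquad0\le s_1\le\dots\le s_{k_j}\le1,\quad\vec y_l\in\RR^3 .
\]
Integrate each of these with the measure $i(z^0_{j+1}-z^0_j)\,ds_l\,d^3\vec y_l$, and let $F(z)$ be the sum over all $k_j$ and all linked graphs. The imaginary parts of consecutive differences of the vertices lie in $\overline V_+$, and around the polygon they add up to $\beta e$. Proposition \ref{prop:cluster} therefore applies. It shows that $F$ is holomorphic, continuous on the closure and polynomially bounded. The decay in the $\vec y_j$ gives the same for all derivatives of $\hat K_j$. The cyclic symmetry follows from \eqref{eq:Hkms}. For real $z$, the spatial part of $z_j+s_l(z_{j+1}-z_j)$ can be absorbed in $\vec y_l$. Then $F(z)$ is the limit of the linked graphs of \eqref{eq:polygon}, with $A_j$ replaced by $\alpha_{\vec z_j}A_j$. This limit is $E(\tau_{z_1}A_1\cdots\tau_{z_n}A_n)$.

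2. The kernel $E_n$ is given by the graphs in which $A$ is replaced by $n$ single legs at the points $x_j$. Proposition \ref{prop:cluster} permits one vertex with an arbitrary kernel, and an independent real shift on each line. We take this kernel to be a product of $\delta$-functions or their derivatives, and put the $x_j$ into the shifts. The tree estimate above applies unchanged.

3. Since $D$ solves the field equation, multiplication by $(\Box+m^2)\phi(x)$ is pointwise multiplication of symbols. For $m>0$ the functional $\omega_\varphi=\omega_\beta$ vanishes on such products. For $m=0$ we have $\Box H=-\beta^{-1}\check\eta(\vec x)$, and hence
\[
\omega_\varphi\big(\Box\phi(x)\,B\big)=-\Delta\varphi(\vec x)\,\omega_\varphi(B)-\frac1\beta\int\check\eta(\vec x-\vec y)\,\frac{\delta\omega_\varphi(B)}{\delta\varphi(\vec y)}\,d^3\vec y .
\]
Take $B=A\,U(0,i\beta)$, for which $\omega_\varphi(B)=\mathrm e^{-\V^h}E^h(A)$. Divide by $\mathrm e^{-\V^h}$ and let $h\to1$.
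\end{proof}

For $m>0$ the functional $E$ is the state of \cite{FL}. This proves the first assertion of Theorem \ref{thm:massive}.

\subsection{Averages over the background}
Let $m=0$. A \emph{static ensemble} is a series $\av\cdot=\sum_{N\ge0}\av\cdot_N$ of $g$-dependent, real, translation invariant linear functionals on polynomials, such that $\av1_N=\delta_{N0}$ and
\begin{equation}\label{eq:ensemble}
|\av G_N|\le c\,g^{N/3}\|G\|,\qquad\av{\mathcal L_{\vec x}G}=O(g^\infty)\,\|G\| .
\end{equation}
The constants may depend on $N$ and on the degree of $G$. The second condition is the Schwinger--Dyson equation.

\begin{proposition}\label{prop:average}
For every static ensemble there is a Hermitian, spatially homogeneous asymptotic KMS state with kernels $W_n=\av{E_n}+O(g^\infty)$.
\end{proposition}
\begin{proof}
Let $E_n^{(k)}$ be the coefficient of $\lambda^k$ in $E_n$, and put
\[
W_{n,N}=\sum_{k\le N}\lambda^k\av{E_n^{(k)}}_{N-k}=O(g^{N/3}).
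\]
By \eqref{eq:EOM} and \eqref{eq:ensemble}, $\Box_j\sum_NW_{n,N}=O(g^\infty)$. Let $\widetilde W_{n,N}$ solve the wave equation in each variable, with the Cauchy data of $W_{n,N}$ at time zero. Replacing one variable at a time, we find $\sum_N(\widetilde W_{n,N}-W_{n,N})=O(g^\infty)$.

Choose $g_N\downarrow0$ such that, for $g\le g_N$ and $n\le N$, all derivatives of $\widetilde W_{n,N}$ up to order $N$ are at most $g^{N/4}$ on $|x_j^0|\le1$. Put
\[
W_n=\widetilde W_{n,0}+\sum_{N\ge1:\ g\le g_N}\widetilde W_{n,N}.
\]
These kernels are $O(1)$, solve the wave equation and have the stated expansion. By Proposition \ref{prop:E}, each $\av{E(\cdot)}_N$ makes the left side of \eqref{eq:kms} vanish at each order in $\lambda$. Proposition \ref{prop:tempered} bounds the remainders uniformly in space.
\end{proof}

For $m>0$ the same summation turns $E$ itself into an asymptotic KMS state.

\section{The static mode of the massless field}
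We now construct static ensembles. Note that
\begin{equation}\label{eq:Cfactor}
\hat C_\mu(\vec p)=\frac{k(\vec p,\mu^2)}{\vec p^2+\mu^2},
\end{equation}
where $k$ is smooth for $\mu^2\ge0$, has compact support in $\vec p$, and equals $1/\beta$ near $\vec p=0$. Hence $\|C_\mu\|_{L^1}\le c\mu^{-2}$ and $\|\nabla C_\mu\|_{L^1}\le c\mu^{-1}$. From $\hat C_\mu-\hat C_0=-\beta\mu^2\hat C_\mu\hat C_0$ we also get
\begin{equation}\label{eq:diff}
C_\mu-C_0=O(\mu),\qquad(C_\mu-C_0)(0)=-\frac\mu{4\pi\beta}+O(\mu^2).
\end{equation}

\subsection{Nondegenerate minima}\label{sec:min}
Let $P_\beta'(v)=0$ and $\mu^2:=\lambda P_\beta''(v)>0$. Write $C=C_\mu$ and $\varphi=v+\xi$. Consider the Euclidean perturbation series on $\RR^3$ for the field $\xi$, with covariance $C$ and interaction
\begin{equation}\label{eq:int}
\sum_{k\ge1}\varepsilon^k\lambda^k\,\V_k(v+\xi)-\frac{\varepsilon\beta\mu^2}2\int\xi^2 .
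\end{equation}
Let $\av G_N$ be the coefficient of $\varepsilon^N$ in the expectation value of $G$. It is a finite sum of connected graphs with $G$ as a root vertex. Each graph converges because $C$ is a Schwartz function.

\begin{proposition}\label{prop:resum}
This series is a static ensemble. Each $\av G_N$ has an asymptotic expansion in $\CC[\log g][[g]]$, whose coefficients are continuous linear functionals of the $\hat K_j\in\mathcal D$.
\end{proposition}
\begin{proof}
Wick order the first-order part of \eqref{eq:int} with respect to $C$. Up to a constant it becomes
\[
\beta\int\Big(\lambda\sum_{j\ge1}\frac{P_C^{(j)}(v)}{j!}\,{:}\xi^j{:}-\frac{\mu^2}2\,{:}\xi^2{:}\Big),\qquad P_C=\mathrm e^{\frac12(C-C_0)(0)\,d^2/dv^2}P_\beta .
\]
By \eqref{eq:diff} and the choice of $v$ and $\mu$, the coefficients of ${:}\xi{:}$ and ${:}\xi^2{:}$ are $O(\lambda g)$. We call these two vertices \emph{small}.

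Take a graph of order $N$ with $n_*$ small vertices. By \eqref{eq:Cfactor}, its value is a factor $O(g^{2N+n_*})$ times an integral of the form treated in Proposition \ref{prop:mellin}, with $\sup|K|\le c\|G\|$. Let $S$ be a set of lines, and contract all other lines. Let the resulting graph have vertices $0,1,\dots,V$, where $0$ contains the root. Let vertex $i$ have degree $d_i$ and total order $k_i$. The rank of the momenta in $S$ is the loop number $|S|-V$ of this graph. Therefore
\begin{equation}\label{eq:count}
2N+n_*+3\rk S-2|S|=2k_0+\frac{d_0}2+n_*+\sum_{i=1}^V\Big(2k_i+\frac{d_i}2-3\Big)\ \ge\ \frac{N+d_0}2 .
\end{equation}
To check the inequality, note that $d_i\ge1$ for $i\ge1$. If $k_i\ge2$, the bracket is at least $2k_i-\frac52\ge\frac{k_i}2$. If $k_i=1$, then $i$ is an original first-order vertex with all its lines in $S$, since these vertices have no self-contractions. For $d_i\ge3$ the bracket is at least $\frac12$. For $d_i\le2$ it is at least $-\frac12$, and the vertex contributes $1$ to $n_*$.

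Proposition \ref{prop:mellin} now gives $|\av G_N|\le cg^{N/2}|\log g|^c\|G\|$. For $N=0$ no logarithm is needed, because $C$ is bounded. The same proposition gives the expansions of the integrals and of $C(0)$, and hence of $\av G_N$.

Finally, Gaussian integration by parts gives, as a series in $\varepsilon$,
\[
\av{G\,\xi(\vec x)}=\int C(\vec x-\vec y)\Big\langle\frac{\delta G}{\delta\varphi(\vec y)}-G\big(\V'(\vec y)-\varepsilon\beta\mu^2\xi(\vec y)\big)\Big\rangle\,d^3\vec y,
\]
with $\varepsilon\lambda$ in place of $\lambda$ in $\V$. The operator $-\Delta+\mu^2\check\eta\,*$ maps $C$ to $\check\eta/\beta$. Applying it yields
\begin{equation}\label{eq:SD}
\av{\mathcal L_{\vec x}G}=-(1-\varepsilon)\,\mu^2\av{G\,(\check\eta*\xi)(\vec x)} .
\end{equation}
The sum of the coefficients up to $\varepsilon^N$ telescopes to $-\mu^2\av{G\,(\check\eta*\xi)(\vec x)}_N=O(g^{N/3})\|G\|$. This proves \eqref{eq:ensemble}.
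\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:massless}, item 2, except uniqueness and independence of $\chi$]
Let $\omega_g$ be the state given by Propositions \ref{prop:average} and \ref{prop:resum}. In a graph for $W_{n,N}$, taken relative to $v$, at most $Nd$ of the $n$ external legs end on vertices. The others are paired among themselves, and the two kinds of pairing combine to $C-C_0=O(g)$. Hence
\[
W_{n,N}=O\big(g^{N/3+\max(0,\,n-Nd)/2}\big)=O\big(g^{n/(3d)}\big).
\]
So the state is near $v$. It converges to the faithful state $\omega_{\beta,v}$ and is therefore positive.

Only finitely many terms $\lambda^k\av{E^{(k)}(A)}_N$ contribute below a given power of $g$. This gives the expansion. Its coefficients are continuous functionals of the $\hat K_j$, so they inherit the relativistic KMS condition from Proposition \ref{prop:E}.

It remains to prove \eqref{eq:screen}. The polynomial $E(A\,\alpha_{\vec x}B)-E(A)E(\alpha_{\vec x}B)$ consists of graphs joining $A$ to $B$ by lines $H$. Its norm thus decreases rapidly in $\vec x$. For polynomials $G$ and $G'$, the difference $\av{G\,\alpha_{\vec x}G'}-\av G\av{G'}$ consists of graphs with a path from $G$ to $G'$. These depend on $\vec x$ through a phase $\mathrm e^{i\vec q\vec x}$, where $\vec q$ is the total momentum entering $G'$. Integrate by parts in the momentum running along the path. By \eqref{eq:Cfactor} each derivative costs at most a factor $c/\mu$. So the bound on the graph improves by $c(1+\mu|\vec x|)^{-L}$. Truncating the series at a high order gives \eqref{eq:screen}.
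\end{proof}

\subsection{Arbitrary temperature}
If all minima of $P_\beta$ are degenerate, the preceding expansion is not available. We then solve the Schwinger--Dyson equation by a probability measure.

\begin{proposition}\label{prop:measure}
Let $P$ be bounded below. There are translation invariant probability measures on the backgrounds whose expectations form a static ensemble, with $\av\cdot_N=0$ for $N\ge1$.
\end{proposition}
\begin{proof}
\emph{Large fields.} Let $\Lambda=g^{-1/(6d)}$. Choose $\theta\in\mathcal D(\RR)$ with $0\le\theta\le1$ and $\theta=1$ on $[-1,1]$, and put
\[
q(t)=\theta(t/\Lambda)\,P_H'(t)+\big(1-\theta(t/\Lambda)\big)\,t .
\]
The polynomial $P_H$ has even degree and positive leading coefficient. Hence, with $c_0>0$ and uniformly in $g$,
\begin{equation}\label{eq:q}
q(t)\operatorname{sgn}t\ge c_0|t|-c,\qquad|q(t)|\le c(1+|t|)^d,\qquad|q(t)-t|\le c\Lambda^d .
\end{equation}
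For $k\ge2$ replace $\varphi$ by $\varphi\,\theta(\varphi/\Lambda)$ in $\V_k$. The functional derivative of $\lambda^k\V_k$ is then bounded by $c_k\lambda^k\Lambda^{kd}=c_kg^{11k/6}$. Choose $g_k\downarrow0$ such that this is at most $2^{-k}g^{3k/2}$ for $g\le g_k$, and keep the term only for those $g$. We obtain a modified interaction $\widetilde\V$ with
\begin{equation}\label{eq:force}
\big|\widetilde\V'(\vec y)-\beta\lambda\,q(\varphi(\vec y))\big|\le g^3 .
\end{equation}
Put $\mathcal W=\widetilde\V-\frac12\beta\lambda\int\varphi^2$. Then $|\mathcal W'(\vec y)|\le cg^{11/6}$.

\emph{The measure.} Let $C=C_g$. Cut off $\mathcal W$ in space by multiplying its local density, and each factor $\varphi\,\theta(\varphi/\Lambda)$, by $h$. The result $\mathcal W_h$ is bounded, and its derivative obeys the same bound as $\mathcal W'$. Weight the centred Gaussian measure of covariance $C$ with $\mathrm e^{-\mathcal W_h}$ and normalize. Integration by parts gives
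\begin{equation}\label{eq:ibp}
\av{G\,\varphi(f)}=\int(Cf)(\vec y)\Big\langle\frac{\delta G}{\delta\varphi(\vec y)}-G\,\mathcal W_h'(\vec y)\Big\rangle\,d^3\vec y .
\end{equation}
With $G=\varphi(f)^{2n-1}$, H\"older's inequality yields
\begin{equation}\label{eq:mom}
\av{\varphi(f)^{2n}}^{1/2n}\le c_n\big((f,Cf)^{1/2}+g^{11/6}\|Cf\|_{L^1}\big).
\end{equation}
This applies to $\delta$-functions and their derivatives, uniformly in $h$.

Take $h=1$ on the ball of radius $2L$, and average the measure over translations in the ball of radius $L$. For fixed $g$ these averages are tight in $C^\infty(\RR^3)$ by \eqref{eq:mom}. Choose a limit point as $L\to\infty$. It is translation invariant, obeys \eqref{eq:mom}, and is carried by the backgrounds. The translated functions $\mathcal W_h'(\vec y)$ converge, uniformly in $\varphi$, to the bounded continuous function $\mathcal W'(\vec y)$. So \eqref{eq:ibp} holds in the limit with $\mathcal W'$. The computation leading to \eqref{eq:SD}, now with $\varepsilon=1$, gives
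\begin{equation}\label{eq:SDtilde}
\av{\widetilde{\mathcal L}_{\vec x}G}=0,
\end{equation}
where $\widetilde{\mathcal L}$ contains $\widetilde\V'$ in place of $\V'$.

\emph{Bounds uniform in $g$.} Let $w\ge0$ be an even Schwartz function of integral $1$ whose Fourier transform is supported in a ball on which $\eta=1$. Put
\[
\ell=g^{-2/3},\qquad w_\ell=\ell^{-3}w(\cdot/\ell),\qquad\psi=(w_\ell*\varphi)(0),\qquad\xi(\vec y)=\varphi(\vec y)-\psi .
\]
For $f=\delta_{\vec y}-w_\ell$ we have $(f,Cf)\le4C(0)\le c$ and $\|Cf\|_{L^1}\le c(|\vec y|+\ell)/g$. Since $g^{5/6}\ell\le1$, inequality \eqref{eq:mom} gives
\begin{equation}\label{eq:xi}
\av{\xi(\vec y)^{2n}}^{1/2n}\le c_n(1+|\vec y|/\ell).
\end{equation}
Integrate \eqref{eq:SDtilde} against $w_\ell(\vec x)$, with $G=\psi^{2n-1}$. By translation invariance the Laplacian contributes $(2n-1)\av{\psi^{2n-2}|\nabla w_\ell*\varphi(0)|^2}\ge0$. Using $\check\eta*w_\ell=w_\ell$, $\|w_\ell\|_{L^2}^2=c\lambda$ and \eqref{eq:force}, we find after division by $\lambda$
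\[
\int w_\ell(\vec y)\,\big\langle\psi^{2n-1}q(\psi+\xi(\vec y))\big\rangle\,d^3\vec y\le c\,\av{(1+|\psi|)^{2n-1}} .
\]
On the other hand, \eqref{eq:q} implies
\[
\psi^{2n-1}q(\psi+\xi)\ge\tfrac{c_0}4\psi^{2n}-c(1+|\xi|)^{2n+d},
\]
as one sees by separating the cases $|\xi|\le|\psi|/2$ and $|\xi|>|\psi|/2$. With \eqref{eq:xi} it follows that $\av{\psi^{2n}}\le c$. Hence all moments of $\varphi(0)=\psi+\xi(0)$ are bounded uniformly in $g$, and $|\av G|\le c\|G\|$.

In particular, the event $|\varphi(\vec y)|>\Lambda$ has probability $O(g^\infty)$. By H\"older's inequality, $\widetilde\V'-\sum_{k\le N}\lambda^k\V_k'$ is therefore $O(g^{3N/2})$ in every $L^p$, $p<\infty$. Thus \eqref{eq:SDtilde} implies \eqref{eq:ensemble}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:massless}, item 1]
By Propositions \ref{prop:average} and \ref{prop:measure}, only positivity is left. Every sequence $g\to0$ has a subsequence along which all kernels $W_n$, taken relative to $0$, converge locally with all derivatives. The limit of $W_n$ is the limit of the expectation of $\varphi(\vec x_1)\cdots\varphi(\vec x_n)$, Wick ordered with respect to $C_0$. It is bounded, is independent of time, and solves the wave equation in each variable. By Liouville's theorem it is a constant $m_n$.

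Smear each variable with $w_\ell$, where $\ell$ is now independent of $g$, and let $\ell\to\infty$. The Wick subtractions disappear because $(w_\ell,C_0w_\ell)\to0$. So $(m_n)$ is a limit of moment sequences of probability measures on $\RR$. For $A\ne0$ the polynomial $\omega_{\beta,v}(A^*A)=\sum_na_nv^n$ is strictly positive, and therefore has a positive minimum. The limit $\sum_na_nm_n$ of $\omega_g(A^*A)$ is at least this minimum.
\end{proof}

\section{Uniqueness and stability}
We derive an equation for the kernels from the KMS condition alone. Let first $m=0$. Let $Y$ be an asymptotic KMS state near $v$, or the difference of two such states. Suppose that its kernels relative to $v$ satisfy
\begin{equation}\label{eq:hyp}
Y_j=O(g^{\nu+\kappa j})\qquad\text{for all }j\ge0 .
\end{equation}
This holds with $\nu=0$, and we may assume $0<\kappa\le1/(2d+2)$.

Fix $n\ge1$ and put $r=\nu+\kappa n$. Let $A$ be the pointwise product of the fields $\alpha_{\vec x_j}(\phi-v)(f_j)$, $j=2,\dots,n$. By Wick's theorem $A$ is a combination of operator products with coefficients bounded in the $\vec x_j$, so \eqref{eq:kms} applies to it. For $f\in\mathcal D(\RR^4)$ put
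\[
u_f(\vec y)=Y\big(A\cdot\alpha_{\vec y}(\phi-v)(f)\big).
\]
This is $Y_n$ smeared in all variables. All estimates below are uniform in $\vec y$ and in the $\vec x_j$.

Let $a\in\mathcal D(\RR)$ have integral zero. Then $\tilde b_-=\tilde a/(\mathrm e^{-\beta s}-1)$ and $\tilde b_+=\mathrm e^{-\beta s}\tilde b_-$ are Schwartz functions, and $b_+-b_-=a$. Insert $B=(\phi-v)(f)$ into \eqref{eq:kms}, and write $\tau_tB=\alpha_tB+X_t$. The contractions of $A$ with $\alpha_{t,\vec y}B$ cancel, by the KMS condition for $D$. We are left with
\begin{equation}\label{eq:K}
u_{a*f}(\vec y)=\int dt\,\Big(b_-(t)\,Y\big(\alpha_{\vec y}(X_t)A\big)-b_+(t)\,Y\big(A\,\alpha_{\vec y}(X_t)\big)\Big)+O(g^\infty),
\end{equation}
where $*$ is convolution in time. The coefficient of $\lambda^k$ in $X_t$ has degree at most $kd$, and it vanishes for $k=0$. Its contribution to \eqref{eq:K} involves only kernels $Y_j$ with $j\ge n-1-kd$. By Proposition \ref{prop:tempered} this contribution is
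\begin{equation}\label{eq:orderk}
O\big(g^{r+2k-\kappa(kd+1)}\big)=O\big(g^{r+3k/2}\big).
\end{equation}

Take $a=\dot\vartheta$ and $a=\ddot\vartheta$ with $\vartheta\in\mathcal D(\RR)$. The wave equation gives $u_{\ddot\vartheta*f}=\Delta u_{\vartheta*f}$. So $u_{\dot\vartheta*f}$ and $\Delta u_{\vartheta*f}$ are $O(g^{r+3/2})$. The inequality $\|\nabla u\|_\infty^2\le c\|u\|_\infty\|\Delta u\|_\infty$ then gives $\nabla u_{\vartheta*f}=O(g^{r+3/4})$. By Proposition \ref{prop:interpol}, all first derivatives satisfy
\begin{equation}\label{eq:slow}
\partial_{x_1}Y_n=O(g^{r+1/2}).
\end{equation}

Next we compute the first-order term for $a=\ddot\vartheta$ with $\int\vartheta=1$. The coefficient of $\lambda$ in $X_t$ has the symbol $\int G_t(z)P_\beta'(\phi(z))\,d^4z$, where
\[
G_t(z)=i\,[\phi(z),\alpha_t\phi(f)]\int_0^t\rho(z^0-s)\,ds .
\]
Since $\int i[\phi(z),\phi(x)]\,d^3\vec z=z^0-x^0$, the integral of $G_t$ is $-\frac{t^2}2\int f$ plus a term linear in $t$. Hence the test function $\Gamma=\int\ddot\vartheta(t)\,G_t\,dt$ has $\int\Gamma=-\int f$.

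The terms of \eqref{eq:K} without contractions between $A$ and $X_t$ depend only on $b_+-b_-$. Each contraction with the $j$-th factor of $A$ supplies a factor $c(1+|t|)^c(1+|\vec y-\vec x_j|)^{-1}$, because $D=H+C_0$. With \eqref{eq:orderk} we obtain
\begin{multline}\label{eq:master}
\Delta u_{\vartheta*f}(\vec y)=-\lambda\int\Gamma(z)\,Y\big(A\cdot\alpha_{\vec y}P_\beta'(\phi(z))\big)\,d^4z\\
+O(g^{r+3/2})\sum_{j=2}^n\frac1{1+|\vec y-\vec x_j|}+O(g^{r+3}).
\end{multline}

\begin{proof}[Proof of uniqueness in Theorem \ref{thm:massless}, item 2]
Let $Y$ be the difference of two states, so that $Y_0=0$. Expand $P_\beta'$ around $v$ in \eqref{eq:master}. There is no constant term. The terms of degree at least two contain $Y_j$ with $j>n$ and contribute $O(g^{r+2+\kappa})$. The linear term contributes $-\mu^2u_\Gamma$. The test functions $\Gamma$ and $-\vartheta*f$ have the same integral, so \eqref{eq:slow} gives $u_\Gamma=-u_{\vartheta*f}+O(g^{r+1/2})$. Thus
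\[
(-\Delta+\mu^2)\,u_{\vartheta*f}=O(g^{r+2+\kappa})+O(g^{r+3/2})\sum_{j=2}^n\frac1{1+|\vec y-\vec x_j|}.
\]
Since $u_{\vartheta*f}$ is bounded, it is obtained by applying $(-\Delta+\mu^2)^{-1}$ to the right side. This operator has a positive kernel. It maps $1$ to $\mu^{-2}$, and it maps $|\vec y|^{-1}$ to $(1-\mathrm e^{-\mu|\vec y|})/(\mu^2|\vec y|)\le\mu^{-1}$. Therefore $u_{\vartheta*f}=O(g^{r+\kappa})$, and by linearity this holds for all $\vartheta$.

Proposition \ref{prop:interpol} now gives $Y_n=O(g^{r+\kappa/2})$. So \eqref{eq:hyp} holds with $\nu+\kappa/2$ in place of $\nu$. By iteration all $Y_n$ are $O(g^\infty)$.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem \ref{thm:massive}]
Let $Y$ be the difference of two asymptotic KMS states, and use \eqref{eq:hyp} with $\kappa=0$. Equation \eqref{eq:K} still holds, and its right side is $O(g^{\nu+2})$. For $a=\ddot\vartheta$ its left side is $(\Delta-m^2)u_{\vartheta*f}$. Hence $u_{\vartheta*f}=O(g^{\nu+2})$, and Proposition \ref{prop:interpol} gives $Y_n=O(g^{\nu+1})$ for all $n$. Iterate.
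\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:massless}, item 3]
Use \eqref{eq:master} with $Y=\omega_g$, $n=1$ and $\int f=1$. It reads $\Delta u_{\vartheta*f}=\lambda P_\beta'(v)+O(\lambda g^\kappa)$. The Laplacian of a bounded function has spatial mean zero. Hence $P_\beta'(v)=0$.

For \eqref{eq:passive}, take a real $h\in\mathcal D(\RR^3)$ with $\|h\|_{L^2}=1$. Let $\psi$ solve the wave equation with Cauchy data $(g^3h(g^2\vec x),0)$, and let $B_g$ be the linear field with $[\phi(z),B_g]=i\psi(z)$. At order zero, the left side of \eqref{eq:passive} is $\|\nabla\psi(0,\cdot)\|_{L^2}^2=O(g^4)$. At order $k\ge1$ it is
\[
\lambda^k\int\omega_g\big([B_g,[\alpha_{\vec y}R_k,B_g]]\big)\,d^3\vec y .
\]
The double commutator is the second derivative of the symbol of $\alpha_{\vec y}R_k$ in the direction $\psi$. The integral is thus bounded by a squared Sobolev norm of $\psi$ on a time slab, which is $O(1)$. For $k=1$ it equals
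\[
\int\rho(z^0)\,\psi(z)^2\big(P_\beta''(v)+O(g^\kappa)\big)\,d^4z=P_\beta''(v)+o(1).\qedhere
\]
\end{proof}

By uniqueness, the expansion in item 2 does not depend on $\eta$. The next proposition completes the proof of Theorem \ref{thm:massless}. For the states of \cite{FL}, the corresponding statement was proved in \cite{DHP}.

\begin{proposition}
In item 2 of Theorem \ref{thm:massless}, $\omega\circ\gamma_\chi$ does not depend on $\chi$.
\end{proposition}
\begin{proof}
Let $\chi_s=(1-s)\chi_0+s\chi_1$. By \cite[Propositions 2 and 4]{FL}, a change of $\chi$ conjugates $\gamma_\chi$ locally with a relative $S$-matrix. Differentiating in $s$, we see that $\Theta=\gamma_{\chi_1}\gamma_{\chi_0}^{-1}$ is the ordered exponential of derivations $\delta_s=i\int[\alpha_{\vec y}Q_s,\cdot\,]\,d^3\vec y$. Here $Q_s$ is a smeared interacting density. It starts at order $\lambda$ and obeys the degree bound in \eqref{eq:R}.

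Let a functional have kernels $O(g^{\kappa n})$, with $\kappa d\le2$, and compose it with the term of order $\lambda^k$ in $\delta_s$. The new $n$-th kernel involves only old kernels of index at least $n-kd$. By locality, $\vec y$ is confined to balls of radius $c(1+|x_j^0|)$ around the $\vec x_j$. Proposition \ref{prop:cluster}, used as in item 2 of Proposition \ref{prop:E}, shows that the new kernel is smooth and $O(g^{2k+\kappa(n-kd)})=O(g^{\kappa n})$. It is also $O(g^{2k})$.

So if $\omega_g$ is the state near $v$ for $\chi_1$, the series $\omega_g\circ\Theta$ can be summed as in Proposition \ref{prop:average}, and the sum is near $v$. It satisfies \eqref{eq:kms} for $\chi_0$, because $\Theta$ intertwines the two dynamics and commutes with spatial translations. Uniqueness gives the claim.
\end{proof}

\section{Conclusion}
The construction of thermal states in \cite{FL} extends to zero mass once formal power series in $\lambda$ are replaced by asymptotic statements which are uniform in space. This replacement cannot be avoided. For $P=\phi^4/24$ we have $v=0$ and $\mu^2=\lambda/(24\beta^2)$. By \eqref{eq:count}, the terms of $\av{\xi(0)^2}$ with $N\ge2$ are $o(g)$. The term with $N=1$ is $O(\lambda g)\int C^2=O(\lambda)$. Hence \eqref{eq:diff} gives, for the Wick square,
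\[
\omega_g({:}\phi^2{:})=\frac1{12\beta^2}-\frac{\sqrt\lambda}{8\pi\sqrt6\,\beta^2}+O(\lambda|\log\lambda|^c).
\]
This is the value familiar from resummed perturbation theory. By uniqueness, every asymptotic KMS state near $0$ contains the term $\sqrt\lambda$.

The results also connect the effective potential with the KMS condition. Take $P=\phi^4/24-a\phi^2/2$ with $a>0$. For $\beta^{-2}>24a$ the only constant which carries a state is $v=0$. For $\beta^{-2}<24a$ that point is unstable, and there are two states, near $v=\pm(6a-\beta^{-2}/4)^{1/2}$. At $\beta^{-2}=24a$ a state exists by item 1 of Theorem \ref{thm:massless}.

Some limitations should be stated. At a degenerate minimum we prove neither uniqueness nor an expansion. The static mode is expected to be strongly coupled near such a point, so these questions belong to the theory of critical phenomena in three dimensions. Local minima which are not global also carry states, since errors $O(\lambda^\infty)$ do not distinguish metastable phases from stable ones. Finally, positivity is proved in the asymptotic sense of Definition \ref{def:kms}, and no convergence of the expansions is claimed.

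\appendix
\section{Proof of the cluster estimate}\label{app:a}
The following proposition takes the place of the cluster estimates in \cite[Section 5]{FL}. It allows imaginary displacements in all causal directions.

\begin{proposition}\label{prop:cluster}
Let $T_0,\dots,T_n$ be distributions of compact support on powers of $\RR^4$, of which $T_1,\dots,T_n$ obey \eqref{eq:WF}. Let each line $l$ of a graph join an argument $\xi_l$ of $T_{s(l)}$ to an argument $\xi_l'$ of $T_{r(l)}$, with $s(l)<r(l)$ and no argument used twice. Let $u$ be a smooth function of the remaining arguments. For $y_0,\dots,y_n\in\overline V_+$ with sum $\beta e$, and arbitrary $a_l\in\RR^4$, put $\zeta_l=a_l-i(y_{s(l)}+\dots+y_{r(l)-1})$ and
\[
I=\Big\langle T_0\otimes\dots\otimes T_n,\ u\prod_lD_>(\xi_l-\xi_l'+\zeta_l)\Big\rangle .
\]
For every $L$ there are $c$ and $k$, independent of $u$, $y$ and $a$, such that
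\[
|I|\le c\,\|u\|_{C^k}\prod_l(1+|a_l^0|)^k(1+|\vec a_l|)^{-L}.
\]
The norm is taken on a fixed neighbourhood of the supports. The same bound holds for derivatives in the $a_l$. Moreover, $I$ is continuous in $(y,a)$, and it is holomorphic in any parameter on which $u$ and the $\zeta_l$ depend holomorphically.
\end{proposition}
\begin{proof}
Cut off $u$ and write it as a Fourier integral over momenta $q$. The weight is at most $c\|u\|_{C^k}(1+|q|)^{-k}$, where $|q|$ is the sum of the Euclidean lengths. Insert \eqref{eq:D}, and choose one of its two terms for each line.

Arrange the vertices on a circle, with gap $j$ following vertex $j$. For the first term let the line run forward from $s(l)$ to $r(l)$. For the second let it run forward from $r(l)$ around the circle to $s(l)$. Let $Q_j\in\overline V_+$ be the sum of the momenta $p_l$ of the lines crossing gap $j$. The exponentials in the integrand then have total modulus
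\[
\exp\Big(-\sum_jQ_jy_j\Big)\le1,
\]
and the line momenta entering $\hat T_j$ add up to $\pm(Q_j-Q_{j-1})$. Put $\Pi=\sum_lp_l^0$. Every line crosses some gap, so $\max_jQ_j^0\ge\Pi/(n+1)$. For a small $\delta>0$ we distinguish three cases.

If $|q|\ge\delta\Pi/2$, the weight of $u$ gives any desired power decay, for $k$ large.

If $|q|<\delta\Pi/2$ and $|Q_j-Q_{j-1}|\ge\delta\Pi$ for some $j\ge1$, the arguments of $\hat T_j$ have size at most $c\Pi$, and their sum has size at least $\delta\Pi/2$. They lie in a closed cone disjoint from the set in \eqref{eq:WF}. There $\hat T_j$ and its derivatives decrease rapidly.

In the remaining case all $Q_j$ differ by at most $n\delta\Pi$. Since $\sum_jy_j=\beta e$,
\[
\sum_jQ_jy_j\ge\beta\max_jQ_j^0-c\,\delta\Pi\ge\frac{\beta\Pi}{2(n+1)}
\]
for small $\delta$, and the decay is exponential.

All other factors are polynomially bounded. The integrand is smooth in the $\vec p_l$, because $1-\eta$ vanishes near $0$. Apart from the phases $\mathrm e^{\pm i\vec p_l\vec a_l}$, its derivatives obey the same estimates, with additional powers of $|a_l^0|$. Integration by parts gives the bound. Derivatives in the $a_l$ only add powers of the momenta. Continuity and holomorphy follow by dominated convergence.
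\end{proof}

\section{Propositions for the weak coupling limit}
The first proposition is proved by two classical tools, the sectors of Hepp \cite{He} and the Mellin transform; compare \cite{BCM}.

\begin{proposition}\label{prop:mellin}
Let $Z\subset(\RR^3)^L$ be the space of conserved line momenta of a graph. For $S\subset\{1,\dots,L\}$ let $3\rk S$ be the dimension of the projection of $Z$ onto the momenta in $S$, and put $a=\min_S(3\rk S-2|S|)\le0$. Let $K(\vec q,\mu^2)$ be smooth, with support in a fixed compact set of $\vec q$. Then, for bounded $\mu>0$,
\[
I(\mu)=\int_ZK(\vec q,\mu^2)\prod_{l=1}^L\frac1{\vec q_l^2+\mu^2}\,d\vec q
\]
satisfies $|I(\mu)|\le c\sup|K|\,\mu^a(1+|\log\mu|)^L$. As $\mu\to0$ it has an asymptotic expansion in the functions $\mu^k\log^j\mu$, with integers $k\ge a$ and $0\le j\le L$. The coefficients are continuous linear functionals of $K$.
\end{proposition}
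\begin{proof}
Write $(\vec q^2+\mu^2)^{-1}=\mathrm e^{\vec q^2+\mu^2}\int_1^\infty\mathrm e^{-s(\vec q^2+\mu^2)}ds$, and absorb the first factor in $K$. It suffices to treat the sector $s_1\ge\dots\ge s_L\ge1$. There we put $s_l^{-1/2}=t_l\cdots t_L$ with $t\in(0,1]^L$.

Let $B$ be the set of those $l$ for which $\vec q_l$ is not a linear combination of $\vec q_1,\dots,\vec q_{l-1}$ on $Z$. The $\vec q_b$ with $b\in B$ are coordinates on $Z$. Substitute $\vec q_b=s_b^{-1/2}\vec k_b$. Then
\[
s_l^{1/2}\vec q_l=\sum_{b\in B,\ b\le l}c_{lb}\,t_b\cdots t_{l-1}\,\vec k_b
\]
is a polynomial in $t$, and the Gaussian factor is at most $\exp(-\sum_b\vec k_b^2)$. Integration over $\vec k$ leaves
\[
\int_{[0,1]^L}\Phi(t,\mu^2)\,\exp\Big(-\frac{\mu^2\Psi(t)}{(t_1\cdots t_L)^2}\Big)\prod_{j=1}^Lt_j^{a_j-1}\,dt_j .
\]
Here $a_j=3\rk\{1,\dots,j\}-2j\ge a$ and $\Psi=\sum_l(t_1\cdots t_{l-1})^2\ge1$. The function $\Phi$ is smooth on the closed cube, and $|\Phi|\le c\sup|K|$. With $s=t_1\cdots t_L$, the integral is at most
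\[
c\sup|K|\int_0^1s^{a-1}|\log s|^{L-1}\mathrm e^{-\mu^2/s^2}ds .
\]
This proves the bound.

For the expansion, the bound allows us to replace $\Phi$ by a Taylor polynomial in $\mu^2$. For a $\mu$-independent $\Phi$, the Mellin transform in $\mu$ is
\[
\tfrac12\,\Gamma(z/2)\int_{[0,1]^L}\Phi\,\Psi^{-z/2}\prod_jt_j^{a_j+z-1}\,dt_j,\qquad\Re z>-a .
\]
Integration by parts continues it meromorphically. The poles lie at integers and have order at most $L+1$. The Gamma function gives exponential decay in vertical strips. Shifting the contour in the inverse transform yields the expansion, and each residue is bounded by finitely many derivatives of $K$.
\end{proof}

\begin{proposition}\label{prop:interpol}
Let $W=O(1)$ solve the Klein--Gordon equation in each of its $n$ variables, and let $a>0$. Suppose that, for all $\vartheta\in\mathcal D(\RR)$ and $f_j\in\mathcal D(\RR^4)$, smearing $W$ with spatial translates of $\vartheta*f_1,f_2,\dots,f_n$ gives $O(g^a)$, uniformly in the translations. Then $W=O(g^{a'})$ for every $a'<a$.
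\end{proposition}
\begin{proof}
Consider test functions supported in a fixed ball. By the uniform boundedness principle, the smeared values are at most $cg^a\|\vartheta\|_{C^k}\prod_j\|f_j\|_{C^k}$ for some $k$. Fix a derivative $\partial^\alpha$. Take for the test functions mollifiers of width $\delta$, or the corresponding derivatives of them, whose moments of orders $1,\dots,J$ vanish. Taylor's formula and $W=O(1)$ give
\[
|\partial^\alpha W|\le c_J\big(\delta^J+g^a\delta^{-k'}\big)\qquad\text{for }|x_j^0|\le1,
\]
with $k'$ independent of $J$. Choose $\delta=g^{a/J}$ with $J$ large.
\end{proof}

\end{document}
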